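\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sh}[1]{\mathcal{#1}}
\newcommand{\Ot}{\mathcal{O}^{top}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{thmD}{Theorem \ref{DualThm}}
\newtheorem*{thmM}{Theorem \ref{MainThm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}
\title[Duality with Arbitrary Level Structure]{Duality for Topological Modular Forms with Arbitrary Level Structure}
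\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum $Tmf$ is Anderson self-dual, and it is known for which $n$ the same is true of $Tmf_1(n)$. We treat all level structures, and more generally all connected finite \'etale covers of the moduli stack of elliptic curves over $\Z[1/n]$. The Anderson dual is always a spectrum of topological cusp forms, twisted by a fixed invertible $Tmf$-module of order $24$. Self-duality holds exactly when some modular form has the reduced cusps as its divisor, and its weight satisfies a congruence at each prime where the modular curve is wild. In particular, $Tmf_0(n)$ is self-dual if and only if $n$ is one of $1,2,4,6,8,9,14,20,24,32,36$, and $Tmf(n)$ is self-dual if and only if $n$ divides $12$.
\end{abstract}

\maketitle

\section{Introduction}

Anderson duality plays for spectra the role that derived $\Z$-linear duality plays for complexes. When a spectrum consists of the global sections of a sheaf on a proper stack, one therefore hopes to read its Anderson dual from Serre duality. Stojanoska carried this out for the compactified moduli stack $\M$ of elliptic curves, and proved that the Anderson dual of $Tmf[1/2]$ is $\Sigma^{21}Tmf[1/2]$ \cite{Sto12}. Along the way she showed that $Tmf(2)$ is self-dual with shift $9$. The theorem for $Tmf$ is now known integrally \cite{Sto14,BR}.

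Hill and Lawson \cite{HL} have since attached a spectrum to every modular curve, so the same question can be asked at every level. The closest earlier result is due to Meier, with input from Ozornova: $Tmf_1(n)$ is self-dual if and only if $n\leq 8$ or $n\in\{11,14,15,23\}$ \cite{Meier}. Meier also refines this $C_2$-equivariantly, extending the case $n=3$ of Hill and Meier \cite{HM}. Several small levels are studied from the viewpoint of Gorenstein duality in \cite{GS}.

For $n\geq 2$ the stack underlying $Tmf_1(n)$ is tame, so its descent spectral sequence collapses and self-duality is a question in algebraic geometry. A general modular curve is wild at $2$ or $3$, and then the algebraic answer can be wrong. For instance, the stacks underlying $Tmf_0(5)$ and $Tmf_0(9)$ both have $\omega^{-2}$ as their sheaf of differentials, but we will see that only the second spectrum is self-dual. The aim of this paper is to find the dual, and to decide self-duality, in all cases.

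Let $\M^0\subset\M$ be the locus of smooth curves, and work over $\Z[1/n]$ for some $n\geq1$. Let $Y\to\M^0$ be any connected finite \'etale cover, let $X$ be the normalization of $\M$ in $Y$, and let $\Gamma\subset SL_2(\Z)$ uniformize a component of $Y(\C)$. This includes the level structures given by all subgroups of $GL_2(\Z/n)$, as well as noncongruence covers. Write $Tmf(X)$ for the associated ring spectrum, $Tcf(X)$ for its module of topological cusp forms, $Tcf$ for that module at level one, and $I$ for Anderson duality over $\Z[1/n]$.

\begin{thmD}
The $Tmf$-module $P=\Sigma^{24}Tcf^{-1}$ is invertible of order $24$. For every $X$ there is an equivalence of $Tmf(X)$-modules
\[ I\,Tmf(X)\simeq \Sigma^{-3}P\wedge_{Tmf}Tcf(X). \]
The factor $P$ can be omitted if and only if $X$ is tame.
\end{thmD}

Call a modular form on $X$ a \emph{simple cusp form} if its divisor is the reduced divisor of cusps. At level one, $\Delta$ is such a form. Our main result is the following.

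\begin{thmM}
There is an equivalence of $Tmf(X)$-modules $I\,Tmf(X)\simeq\Sigma^l Tmf(X)$ if and only if $X$ has a simple cusp form of some weight $w$, $l=2w-3$, and the following hold.
\begin{enumerate}
\item[(a)] If $n$ is odd and $-1\in\Gamma$, then either $w=12$, or $w=4$ and $\Gamma$ has no element of order $4$.
\item[(b)] If $3\nmid n$ and $\Gamma$ has an element of order $3$, then $w=12$ or $w=3$.
\end{enumerate}
An equivalence of underlying spectra implies the same conditions, with the simple cusp form defined on $X_{\Q}$. If $\Pic H^0(X,\Sh{O}_X)=0$, it therefore implies an equivalence of modules.
\end{thmM}

The criterion involves no homotopy theory. In Section \ref{sec:explicit} we use it to obtain the lists in the abstract. We also show there that exactly eight shifts occur, and that only finitely many congruence subgroups give self-dual spectra, although we do not enumerate those groups.

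The integral duality of $Tmf$ is an input to our argument and is not reproved. As in \cite{Meier}, it reduces the problem to the study of a relative dualizing sheaf. The new steps concern the wild primes. We show that the cusps never obstruct the trivialization of such a sheaf, and that the remaining obstruction can be evaluated at the supersingular points, where it is governed by the known periodicities of higher real $K$-theories.

\section{Dualities}\label{sec:dualities}

We first fix conventions and record the level one theorem.

Throughout, $n\geq1$ is fixed and inverted, and $p$ denotes a prime not dividing $n$. Let $I_{\Z[1/n]}$ be the fiber of the natural map between the spectra representing $\Hom(\pi_{-*}(-),\Q)$ and $\Hom(\pi_{-*}(-),\Q/\Z[1/n])$, and put $IM=F(M,I_{\Z[1/n]})$. An $E_\infty$-ring $R$ is \emph{self-dual with shift $l$} if $IR\simeq\Sigma^lR$ as $R$-modules. For a map $R\to R'$ of $E_\infty$-rings, adjunction gives an equivalence of $R'$-modules
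\begin{equation}\label{eq:coinduce}
IR'\simeq F_R(R',IR).
\end{equation}

\begin{thm}[{\cite{Sto12,Sto14}, \cite[Chapter 10]{BR}}]\label{thm:levelone}
There is an equivalence of $Tmf$-modules $I_{\Z}Tmf\simeq\Sigma^{21}Tmf$.
\end{thm}

Since the homotopy groups of $Tmf$ are finitely generated, it follows that $Tmf[1/n]$ is self-dual with shift $21$.

\section{Modular Curves and Their Cusps}\label{sec:moduli}

This section collects the ordinary geometry that we need. A reference for the standard facts is \cite{KM}.

Let $Y$, $X$ and $\Gamma$ be as in the introduction, and let $f:X\to\M$ be the projection, which is representable and finite. Write $\infty$ for the cusp divisor of $\M$, and $C$ for the reduced preimage of $\infty$. The components of $X_{\C}$ are Galois conjugate, so the invariants of $\Gamma$ used below do not depend on the component chosen.

Let $O$ be the strict henselization of $\M$ at a point of $\infty$, and let $q\in O$ be an equation for $\infty$. By Abhyankar's lemma \cite[XIII.5]{SGA1},
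\begin{equation}\label{eq:abhyankar}
X\times_{\M}\Spec O=\coprod_i\Spec O[t]/(t^{e_i}-q),\qquad e_i\in O^\times.
\end{equation}
Thus $f$ is flat and log-\'etale, $X$ is smooth and proper over $\Z[1/n]$, and $C$ is \'etale over $\Z[1/n]$. The different of $f$ is the divisor $f^*\infty-C$. We write $\omega$ for the sheaf of invariant differentials on any of these stacks.

\subsection{Automorphisms}

A prime $p\nmid n$ is \emph{wild} if some geometric point of $X$ of characteristic $p$ has an automorphism of order $p$. We call $X$ \emph{tame} if no prime is wild.

\begin{lemma}\label{lem:aut}
No prime $p\geq5$ is wild. Let $(p,m)$ be one of $(2,2)$, $(2,4)$, $(3,3)$, with $p\nmid n$. Then $X$ has a point of characteristic $p$ with an automorphism of order $m$ if and only if $\Gamma$ has an element of order $m$. In that case the point can be taken supersingular. If $-1\in\Gamma$, then $[-1]$ is an automorphism of every object of $X$.
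\end{lemma}
\begin{proof}
The automorphism groups of points of $X$ are subgroups of those of $\M$, whose orders divide $24$. In characteristics $2$ and $3$ the latter are $\{\pm1\}$, except at the supersingular curve, where they are $SL_2(\F_3)$ and $C_3\rtimes C_4$ respectively.

The central automorphism $[-1]$ acts on the connected cover $Y$, so it acts either trivially or freely on the fibers. It acts trivially exactly when $-1\in\Gamma$, and then it acts trivially on the normalization $X$ as well. Suppose instead that it fixes a cusp in characteristic $2$. It then acts on a factor of \eqref{eq:abhyankar} through $\mu_{e_i}$ with $e_i$ odd, hence trivially, so it has fixed points on $Y$. This settles $m=2$.

For $m=3,4$, choose an elliptic curve with an automorphism $\sigma$ of order $m$ over a strictly henselian discrete valuation ring of mixed characteristic $(0,p)$. Its special fiber is supersingular, and $\sigma$ still has order $m$ there. The pullback of $Y$ to this ring is a split cover. Hence $\sigma$ has a fixed point on the special fiber if and only if it has one on the geometric generic fiber. The latter means that $\Gamma$ has an element of order $m$. Finally, the cyclic subgroups of order $m$ in the automorphism group of the supersingular curve are all conjugate.
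\end{proof}

So the hypotheses of (a) and (b) in Theorem \ref{MainThm} say that $2$, respectively $3$, is wild.

\subsection{Simple Cusp Forms}

\begin{definition}
A \emph{simple cusp form} of weight $w$ is a section $g\in H^0(X,\omega^w)$ with divisor $C$, that is, a nowhere vanishing section of $\omega^w(-C)$.
\end{definition}

Let $d=[SL_2(\Z):\Gamma]$, and let $\nu$ be the number of orbits of $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ on $SL_2(\Z)/\Gamma$. Let $A=H^0(X,\Sh{O}_X)$.

\begin{lemma}\label{lem:simple}
\begin{enumerate}
\item[(a)] A simple cusp form on $X$ or $X_{\Q}$ has weight $w=12\nu/d$. In particular $1\leq w\leq12$, and $w=12$ only if $f$ is \'etale.
\item[(b)] If $\Gamma$ has a nonzero cusp form of weight $12\nu/d$, then $X_{\Q}$ has a simple cusp form.
\item[(c)] If $\Pic A=0$ and $X_{\Q}$ has a simple cusp form, then so does $X$.
\end{enumerate}
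\end{lemma}
\begin{proof}
On each component of $X_{\C}$ we have $\deg\omega=d/24$ and $\deg C=\nu/2$, and $\nu=d$ means that there is no ramification at the cusps. This gives (a). In (b), flat base change gives a nonzero section of the degree zero bundle $\omega^w(-C)$ on the integral stack $X_{\Q}$, and such a section has no zeros. For (c), the Stein factorization $X\to\Spec A$ is smooth with connected fibers. A generator of $\omega^w(-C)$ on $X_{\Q}$ therefore has as its divisor a sum of fibers, which we remove by rescaling.
\end{proof}

\section{The Dualizing Sheaf}\label{sec:dualizing}

We now pass to derived stacks and express the Anderson dual as the global sections of a line bundle. We use two general theorems.

\begin{thm}[{Hill--Lawson \cite[Sections 5 and 6]{HL}}]
The Goerss--Hopkins--Miller sheaf $\Ot$ extends to a sheaf of $E_\infty$-rings on the log-\'etale site of $\M$, whose values on affine objects are weakly even periodic elliptic spectra. In particular $\pi_{2k}\Ot=\omega^k$ and $\pi_{2k+1}\Ot=0$. There is a natural map of $E_\infty$-rings from $\Ot$ to the form of $K$-theory attached to the cusps, realizing the restriction of $\omega^k$ to the cusp divisor.
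\end{thm}

Let $\Ot_X$ be the restriction to the \'etale site of $X$, and let $\Sh{I}_X$ be the fiber of evaluation at the cusps. Writing $\Sh{F}(U)$ for derived sections, we put
\[ Tmf(X)=\Ot_X(X),\qquad TMF(Y)=\Ot_X(Y),\qquad Tcf(X)=\Sh{I}_X(X). \]

\begin{thm}[{Mathew--Meier \cite[Section 4 and Theorem 7.2]{MM}}]\label{thm:affine}
The flat map from $\M$ to the stack $\M_{FG}$ of formal groups is quasi-affine, and its restriction to $\M^0$ is affine. For an even periodic refinement of a noetherian separated Deligne--Mumford stack that is flat and quasi-affine over $\M_{FG}$, taking global sections is a symmetric monoidal equivalence from quasi-coherent sheaves to modules. The descent spectral sequence
\begin{equation}\label{ss:descent}
E_2^{s,t}=H^s(U,\pi_t\Sh{F})\Rightarrow\pi_{t-s}\Sh{F}(U)
\end{equation}
of such a stack $U$ has a horizontal vanishing line at a finite page.
\end{thm}

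This applies to $X$ and its open substacks. In particular, taking sections commutes with localization at a prime. We say that $u\in H^0(U,\pi_t\Sh{F})$ \emph{lifts} if it comes from $\pi_t\Sh{F}(U)$, or equivalently if it is a permanent cycle. An element lifts if and only if it does so after localization at each $p$.

By a \emph{line bundle} we mean a quasi-coherent $\Ot_X$-module $\Sh{L}$ such that $\pi_0\Sh{L}$ is invertible and $\pi_1\Sh{L}=0$. A lift of a generator of $\pi_0\Sh{L}$ is a trivialization of $\Sh{L}$. For example, $\Sh{I}_X$ is a line bundle with $\pi_0\Sh{I}_X=\Sh{O}_X(-C)$, and $\Sh{I}_X\to\Ot_X$ is an equivalence over $Y$.

\begin{proposition}\label{prop:dualizing}
There is a line bundle $\Sh{D}$ on $X$ with $\pi_0\Sh{D}=\Sh{O}_X(f^*\infty-C)$ such that
\[ I\,Tmf(X)\simeq\Sigma^{21}\Sh{D}(X) \]
as $Tmf(X)$-modules. There is also a map $\tau:\Ot_X\to\Sh{D}$ inducing the canonical inclusion on $\pi_0$. In particular $\tau$ is an equivalence over $Y$.
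\end{proposition}
\begin{proof}
Since $f$ is finite and flat, the algebra $\Sh{B}=f_*\Ot_X$ is locally free of finite rank over $\Ot_{\M}$, and quasi-coherent sheaves on $X$ are the same as quasi-coherent $\Sh{B}$-modules. Let $\Sh{D}$ correspond to the dual $\Sh{B}^\vee$. By Theorem \ref{thm:affine}, $\Sh{D}(X)\simeq F_{Tmf[1/n]}(Tmf(X),Tmf[1/n])$. The equivalence now follows from \eqref{eq:coinduce} and Theorem \ref{thm:levelone}.

As a dualizable algebra, $\Sh{B}$ has a trace map $\Sh{B}\to\Ot_{\M}$. This is a global section of $\Sh{B}^\vee$, and it defines $\tau$. On locally free modules $\pi_0$ preserves tensor products and duals, so on $\pi_0$ we recover the algebraic trace. The latter identifies the dual of $f_*\Sh{O}_X$ with the inverse different.
\end{proof}

\section{Extension Across the Cusps}\label{sec:cusps}

In this section we show that a trivialization problem on $X$ can be solved on $Y$. We use the cover of $\M$ by the loci where $\Delta$ and $c_4$ are invertible, as in \cite{Sto12} and in the construction of exotic invertible $Tmf$-modules in \cite{MS}. Put
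\[ V=X[c_4^{-1}],\qquad W=V\cap Y=Y[j^{-1}]. \]
Each of $Y$, $V$, $W$ has an affine coarse space. In characteristics $2$ and $3$, the stack $V$ is the complement of the supersingular points.

\begin{lemma}\label{lem:cohomology}
Localize at $p$, and let $U$ be one of $Y$, $V$, $W$.
\begin{enumerate}
\item[(a)] Suppose that $p$ is not wild, or that $p=3$ and $U\neq Y$. Then quasi-coherent sheaves on $U$ have no higher cohomology.
\item[(b)] Suppose that $p=2$ is wild. If $U=Y$, assume also that $\Gamma$ has no element of order $4$. Then for $s>0$,
\[ H^s(U,\omega^i)=\begin{cases}\zeta^s\cdot H^0(U,\omega^i/2)& s\equiv i\pmod 2,\\ 0&\text{otherwise,}\end{cases} \]
compatibly with products and restrictions. Here $\zeta$ generates $H^1(C_2,\Z_{\mathrm{sgn}})$. The class $\alpha_1\in H^1(U,\omega)$ of the Hopf map is $\zeta a_1$, where $a_1$ is the Hasse invariant.
\end{enumerate}
\end{lemma}
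\begin{proof}
On a tame stack with affine coarse space, taking global sections is exact \cite{AOV}. This gives (a). For (b), rigidify along the central subgroup $C_2=\{\pm1\}$ of the inertia \cite[Appendix A]{AOV}. We obtain a $C_2$-gerbe $U\to U'$, and $U'$ is tame by Lemma \ref{lem:aut}. The Leray spectral sequence therefore collapses, and $H^s(U,\omega^i)$ consists of the sections of the sheaf $H^s(C_2,\omega^i)$. Since $\omega^i$ is torsion-free and $[-1]$ acts on it by $(-1)^i$, the formula follows. The class $\alpha_1$ is the Bockstein of $v_1=a_1$, and $\zeta$ is the Bockstein of $1\in H^0(C_2,\Z/2)$.
\end{proof}

\begin{lemma}\label{lem:ordinary}
Localize at $p$, let $U$ be $V$ or $W$, and let $\Sh{L}$ be a line bundle on $U$ with a generator $u$ of $\pi_0\Sh{L}$. The edge map $\pi_0\Sh{L}(U)\to H^0(U,\pi_0\Sh{L})$ is injective. Moreover $u$ lifts, unless $p=2$ is wild and $d_3u\neq0$.
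\end{lemma}
\begin{proof}
By Lemma \ref{lem:cohomology}(a) we may assume that $p=2$ is wild. The spectral sequence \eqref{ss:descent} has $E_3^{s,2i}=E_2^{s,2i}=H^s(U,\omega^i)u$. Since $c_4\equiv a_1^4$ modulo $2$, the Hasse invariant is invertible on $U$. Hence multiplication by $\alpha_1$ is a bijection from filtration $s$ to filtration $s+1$ for $s\geq1$. It is also surjective for $s=0$, because $H^1(U,\omega^i)=0$ for even $i$.

Recall the differential $d_3\alpha_3=\alpha_1^4$, which comes from the Adams--Novikov spectral sequence of the sphere (see \cite{Bauer}). Let $x$ be a $d_3$-cycle of filtration at least $4$, and write $x=\alpha_1^4y$. Then $\alpha_1^4d_3y=0$, so $d_3y=0$, and thus $x=d_3(\alpha_3y)$. Therefore $E_4^{s,*}=0$ for $s\geq4$, which proves the last assertion. The only remaining group of positive filtration that could contribute to $\pi_0$ is $E_2^{2,2}=H^2(U,\omega)u$, and it is zero.
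\end{proof}

\begin{proposition}\label{prop:extend}
Let $\Sh{L}$ be a line bundle on $X$, and let $u$ be a global generator of $\pi_0\Sh{L}$. If $u$ lifts over $Y$, then it lifts over $X$, and so $\Sh{L}\simeq\Ot_X$.
\end{proposition}
\begin{proof}
Localize at $p$. We claim that $u$ lifts over $V$. By Lemma \ref{lem:ordinary}, we need only show that $d_3(u|_V)=0$ when $p=2$ is wild. This class lies in $H^3(V,\omega)\cong H^0(V,\omega/2)$. It vanishes on $W$, because $u$ lifts over $Y$. As $V\otimes\F_2$ is reduced and $W\otimes\F_2$ is dense in it, the claim follows.

The lifts over $Y$ and over $V$ have the same image in $\pi_0\Sh{L}(W)$, by the injectivity in Lemma \ref{lem:ordinary}. The Mayer--Vietoris sequence gives a lift over $X$.
\end{proof}

\section{Homotopy Fixed Points and Periodicity}\label{sec:periodicity}

It remains to decide when a nowhere vanishing modular form on $Y$ lifts. In this section $p$ is a wild prime, and everything is localized at $p$.

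\subsection{The Supersingular Points}

Let $N=3$ if $p=2$, and $N=4$ if $p=3$. Adding a full level $N$ structure gives a torsor $\tilde Y\to Y$ under $Q=GL_2(\Z/N)$, with $\tilde Y$ affine. Put $R=\Ot(\tilde Y)$. Then $TMF(Y)=R^{hQ}$, and the homotopy fixed point spectral sequence is the descent spectral sequence of $Y$.

Let $\Lambda=\Z_{(p)}[j]$ and $\hat\Lambda=\Z_p[[j]]$. Each $\pi_tR$ is finite over $\Lambda$, and the supersingular points are those with $p=j=0$. By the construction of $\Ot$ \cite{Behrens},
\[ L_{K(2)}R\simeq\prod_xE_x,\qquad \pi_*L_{K(2)}R=\pi_*R\otimes_\Lambda\hat\Lambda. \]
Here $x$ runs through the supersingular closed points of $\tilde Y$, and $E_x$ is the Morava $E$-theory of the corresponding curve over the finite residue field $\kappa_x$. Let $Q_x$ be the stabilizer of $x$, and let $F_x\subset Q_x$ be the subgroup acting trivially on $\kappa_x$. Then $F_x$ is the automorphism group of the corresponding geometric point of $Y$, and it acts on $E_x$ through the formal group.

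We need the following known computations.

\begin{thm}\label{thm:local}
Let $E$ be the Morava $E$-theory of a supersingular elliptic curve over a subfield $\kappa\subset\overline{\F}_p$, and let $F$ be a group of automorphisms of the curve. For $(p,F)=(2,C_2)$, $(2,C_4)$, $(3,C_3)$, put $b=16$, $32$, $18$ respectively.
\begin{enumerate}
\item[(a)] If $\pi_mE^{hF}$ contains a unit, then $b$ divides $m$.
\item[(b)] If $\kappa$ is finite, $F$ is $C_2$ or $C_3$, and $b$ divides $m$, then $\pi_mE^{hF}\to(\pi_mE)^F$ is surjective.
\end{enumerate}
\end{thm}

For the standard height two formal group over $\F_{p^2}$, the sources are as follows. For $C_2$, both parts are contained in the spectral sequence of Hahn and Shi \cite[Theorem 1.2]{HS}; for (a) see also \cite[Theorem 3.12]{HLS}. For $C_4$, the suspension has order exactly $32$ in the Picard group \cite{BBHS}. For $C_3$, we use the Hopkins--Miller computation as presented in \cite[Section 3]{GHMR}. There the invariants modulo transfers are $\F_9[\delta^{\pm1}]$ with $|\delta|=-6$, transfers are permanent cycles, and a nonzero multiple of $\delta^i$ survives exactly when $3\mid i$.

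The statement above follows from these cases by a change of field. Over a large enough finite field, Frobenius acts on the curve as a power of $p$, so its formal group becomes the standard one. After a further extension, $F$ is conjugate to the standard subgroup by the Skolem--Noether theorem. If $\kappa'/\kappa$ is algebraic, a basis exhibits $E(\kappa')$ equivariantly as a $K(2)$-local sum of copies of $E(\kappa)$, and some coordinate of any unit is a unit. Thus (a) is insensitive to algebraic extensions, and (b) to finite ones.

\subsection{Obstructions to Periodicity}

The next result does not assume that the periodicity respects any module structure.

\begin{proposition}\label{prop:necessary}
Let $M=L_{K(2)}TMF(Y)$, and suppose that $\Sigma^mM\simeq M$ as spectra. If $p=3$, then $18\mid m$. If $p=2$, then $16\mid m$, and $32\mid m$ if $\Gamma$ has an element of order $4$.
\end{proposition}
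\begin{proof}
By Lemma \ref{lem:aut}, the relevant group $F=C_3$, $C_2$ or $C_4$ lies in some $F_x$. Let $E$ be obtained from $E_x$ by extending the residue field to $\kappa=\overline{\F}_p$, and let $\mm\subset\pi_0E$ be the maximal ideal. By Theorem \ref{thm:local}(a), it suffices to find a unit in $\pi_mE^{hF}$.

Let $B=L_{K(2)}(E\wedge M)$, with $F$ acting on the factor $E$. The ring map $M\to E$ is equivariant for the trivial action on $M$, so it gives an equivariant $E$-algebra map $\mu:B\to E$.

By Theorem \ref{thm:affine}, the fiber product $\Spec\pi_0E\times_{\M_{FG}}Y$ is affine and flat over $\pi_0E$, and its ring of functions is $\pi_0(E\wedge TMF(Y))$. The odd homotopy vanishes. Hence $\pi_0B$ is the $\mm$-adic completion of this ring, and
\[ \Spec(\pi_0B/\mm)=\Spec\kappa\times_{\M_{FG}}Y. \]
The supersingular locus $p=v_1=0$ of $Y$ is \'etale over $\F_p$, and the scheme of isomorphisms between two formal groups of height two is a limit of finite \'etale covers. Therefore $\pi_0B/\mm$ is the ring of locally constant $\kappa$-valued functions on a profinite $F$-set.

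The given equivalence induces an equivariant $E$-linear equivalence $\phi:\Sigma^mB\to B$. Put $\lambda=\mu\phi$, and let $z\in\pi_{-m}B$ be the invariant class with $\phi(z)=1$. In particular $m$ is even. Choose a unit $v\in\pi_mE$. Since $F$ is a $p$-group, it fixes $v$ modulo $\mm$. So $vz$ reduces to an invariant locally constant function, which is a $\kappa$-linear combination of invariant idempotents. As $\lambda(vz)=v$, one of these idempotents has nonzero image under $\lambda$ modulo $\mm$.

By completeness, that idempotent lifts uniquely to an idempotent $e\in\pi_0B$, which is again invariant. It splits the $E_\infty$-ring $B$ equivariantly as a product, so it comes from $\pi_0B^{hF}$. Applying $\lambda$ gives a class in $\pi_mE^{hF}$ that is a unit in $\pi_*E$, and hence in $\pi_*E^{hF}$.
\end{proof}

\subsection{Lifting Units}

We now prove a converse in the two cases that will arise.

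\begin{proposition}\label{prop:sufficient}
Let $u\in H^0(Y,\omega^k)$ be nowhere vanishing. Suppose that either $p=3$ and $9\mid k$, or that $p=2$, $8\mid k$, and $\Gamma$ has no element of order $4$. Then $u$ lifts to $\pi_{2k}TMF(Y)_{(p)}$.
\end{proposition}
\begin{proof}
Let $E_r$ and $\hat E_r$ be the homotopy fixed point spectral sequences for $Q$ acting on $R$ and on $L_{K(2)}R$. The function $j$ lifts to $\pi_0TMF$, since $c_4^3\Delta^{23}$ and $\Delta^{24}$ lift \cite{Bauer,BR}. So the differentials are $\Lambda$-linear. Each $E_r^{s,t}$ is finite over $\Lambda$, and is $p$-power torsion for $s>0$.

By flatness, $\hat E_2=E_2\otimes_\Lambda\hat\Lambda$. A $\Lambda$-linear map between finite $\hat\Lambda$-modules is $\hat\Lambda$-linear, so induction gives $\hat E_r=E_r\otimes_\Lambda\hat\Lambda$ for every $r$. Likewise $E_r[j^{-1}]$ is the spectral sequence for $W$. A $p$-power torsion element of a $\Lambda$-module that dies after both base changes is zero: its annihilator contains powers of $p$ and $j$, and also an element outside $(p,j)$. It therefore suffices to show that $u$ is a permanent cycle in $\hat E_r$ and on $W$.

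We have $(L_{K(2)}R)^{hQ}=\prod E_x^{hQ_x}$, with one factor for each orbit. Let $S$ be a Sylow $p$-subgroup of $F_x$. By Lemma \ref{lem:aut} and our hypotheses, $S$ is trivial or of order $p$. The quotient $Q_x/F_x$ acts faithfully on $\kappa_x$, so we can choose a Witt vector $a$ of $\kappa_x$ whose trace for this group is $[F_x:S]^{-1}$. The class $au\in\pi_{2k}E_x$ is $S$-invariant, so it lifts to $\pi_{2k}E_x^{hS}$ by Theorem \ref{thm:local}(b). The transfer of this lift to $E_x^{hQ_x}$ restricts to
\[ \sum_{\gamma\in Q_x/S}\gamma(au)=[F_x:S]\Tr(a)\,u=u. \]
Thus $u$ is a permanent cycle in $\hat E_r$.

On $W$ we apply Lemma \ref{lem:ordinary} to $\Sigma^{-2k}\Ot$. For $p=3$ there is nothing to check. For $p=2$, Lemma \ref{lem:cohomology}(b) shows that $d_3u$ lies in
\[ H^3(Y,\omega^{k+1})\cong H^0(Y,\omega^{k+1}/2). \]
This is a finite torsion-free $\F_2[j]$-module, because $Y\otimes\F_2$ is reduced and $j$ is nonconstant on each component. It therefore injects into its $j$-adic completion, where we have just seen that $d_3u$ vanishes. So $d_3u=0$, and $u$ lifts over $W$.
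\end{proof}

\section{Duality for $Tmf(X)$}\label{sec:main}

We can now prove the two theorems of the introduction. At level one, Theorem \ref{thm:affine} shows that $Tcf$ is an invertible $Tmf$-module.

\begin{thm}\label{DualThm}
The $Tmf$-module $P=\Sigma^{24}Tcf^{-1}$ is invertible of order $24$. For every $X$ there is an equivalence of $Tmf(X)$-modules
\[ I\,Tmf(X)\simeq \Sigma^{-3}P\wedge_{Tmf}Tcf(X). \]
The factor $P$ can be omitted if and only if $X$ is tame.
\end{thm}
\begin{proof}
The line bundle $\Sh{L}=\Sh{D}\otimes f^*\Sh{I}_{\M}\otimes\Sh{I}_X^{-1}$ has $\pi_0\Sh{L}=\Sh{O}_X$. Over $Y$, its three factors are trivialized by $\tau$ and by the maps $\Sh{I}\to\Ot$, and these trivializations lift the generator $1$. By Proposition \ref{prop:extend}, $\Sh{L}$ is trivial. Hence $\Sh{D}(X)\simeq Tcf^{-1}\wedge_{Tmf}Tcf(X)$, and Proposition \ref{prop:dualizing} gives the formula.

Let $\Sh{P}$ be the line bundle on $\M$ corresponding to $P$. Then $\pi_0\Sh{P}=\omega^{-12}(\infty)$ is generated by $\Delta^{-1}$, and $\Sh{P}$ restricts to $\Sigma^{24}\Ot$ on $\M^0$. Over $\Z$, the only generators of $\pi_0\Sh{P}^{-a}$ are $\pm\Delta^a$. By Proposition \ref{prop:extend}, $\Sh{P}^{-a}$ is trivial if and only if $\Delta^a$ lifts to $\pi_{24a}TMF$. This happens exactly when $24\mid a$ \cite{Bauer,BR}.

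Since $\Sh{I}_X$ is invertible, the factor $P$ can be omitted if and only if $f^*\Sh{P}$ is trivial. If $X$ is tame, this holds by Lemma \ref{lem:cohomology}(a) and Proposition \ref{prop:extend}. Conversely, if $f^*\Sh{P}$ is trivial, then $TMF(Y)$ is $24$-periodic. As neither $16$ nor $18$ divides $24$, Proposition \ref{prop:necessary} shows that no prime is wild.
\end{proof}

\begin{rem}
Mathew and Stojanoska proved that $\Pic(Tmf)\cong\Z\oplus\Z/24$ \cite{MS}. Thus $P$ generates the torsion subgroup that they found.
\end{rem}

\begin{thm}\label{MainThm}
There is an equivalence of $Tmf(X)$-modules $I\,Tmf(X)\simeq\Sigma^l Tmf(X)$ if and only if $X$ has a simple cusp form of some weight $w$, $l=2w-3$, and the following hold.
\begin{enumerate}
\item[(a)] If $n$ is odd and $-1\in\Gamma$, then either $w=12$, or $w=4$ and $\Gamma$ has no element of order $4$.
\item[(b)] If $3\nmid n$ and $\Gamma$ has an element of order $3$, then $w=12$ or $w=3$.
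\end{enumerate}
An equivalence of underlying spectra implies the same conditions, with the simple cusp form defined on $X_{\Q}$. If $\Pic H^0(X,\Sh{O}_X)=0$, it therefore implies an equivalence of modules.
\end{thm}
\begin{proof}
Multiplication by $\Delta$ gives isomorphisms
\begin{equation}\label{eq:piD}
\pi_{2k}\Sh{D}=\omega^k(f^*\infty-C)\cong\omega^{k+12}(-C).
\end{equation}

Suppose first that $g$ is a simple cusp form satisfying (a) and (b), and put $k=w-12$. If $w=12$, then $f$ is \'etale and $\tau$ is an equivalence, so the shift is $21$. Otherwise consider the generator $u=g/\Delta$ of $\pi_{2k}\Sh{D}$. Over $Y$ we use $\tau$ to view it as a nowhere vanishing section of $\omega^k$. At a prime that is not wild, $u|_Y$ lifts by Lemma \ref{lem:cohomology}(a). If $2$ is wild, then $k=-8$ and $\Gamma$ has no element of order $4$. If $3$ is wild, then $k=-9$. In both cases $u|_Y$ lifts at that prime by Proposition \ref{prop:sufficient}. So $u|_Y$ lifts, and Proposition \ref{prop:extend} gives $\Sh{D}\simeq\Sigma^{2k}\Ot_X$. By Proposition \ref{prop:dualizing}, $Tmf(X)$ is self-dual with shift $21+2k=2w-3$.

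Next suppose that $I\,Tmf(X)\simeq\Sigma^lTmf(X)$ as modules. By Theorem \ref{thm:affine}, $\Sh{D}\simeq\Sigma^{l-21}\Ot_X$. Hence $l-21=2k$ is even, and \eqref{eq:piD} provides a simple cusp form of weight $w=k+12$, with $l=2w-3$.

Suppose only that the underlying spectra are equivalent. Rationally, the descent spectral sequences collapse, and
\[ \pi_{2i}Tmf(X)_{\Q}=H^0(X_{\Q},\omega^i),\qquad \pi_{2i-3}(I\,Tmf(X))_{\Q}=H^0(X_{\Q},\omega^i(-C)). \]
The homotopy groups of the other parity are given by $H^1$, and vanish in large degrees because $\omega$ is ample. So $l$ is odd, say $l=2w-3$, and for all $i$ we have
\[ \dim H^0(X_{\Q},\omega^i)=\dim H^0(X_{\Q},\omega^{i+w}(-C)). \]
Taking $i=0$ gives a nonzero section $g$ of $\omega^w(-C)$. Multiplication by $g$ is then a bijection between these spaces for every $i$. If $Z$ is the zero divisor of this section, it follows that $H^0(Z,\omega^{i+w}(-C))=0$ for all large $i$. But the stabilizer of a complex point is cyclic and acts faithfully on $\omega$, so it acts trivially on $\omega^{i+w}(-C)$ for infinitely many positive $i$. Hence $Z$ is empty, and $g$ is a simple cusp form on $X_{\Q}$.

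In either case we have an equivalence of spectra $\Sh{D}(X)\simeq\Sigma^{2k}Tmf(X)$ with $k=w-12$, and $-11\leq k\leq0$ by Lemma \ref{lem:simple}(a). Let $p$ be wild. Sections over $V$ and $W$ are modules over $Tmf[c_4^{-1}]$, which is $K(2)$-acyclic at $p=2,3$. By the Mayer--Vietoris sequence and the map $\tau$, both $\Sh{D}(X)$ and $Tmf(X)$ have $K(2)$-localization $L_{K(2)}TMF(Y)$. This spectrum is therefore $2k$-periodic, and Proposition \ref{prop:necessary} applies. For $p=3$ it gives $k\in\{0,-9\}$. For $p=2$ it gives $k\in\{0,-8\}$, and $k=0$ if $\Gamma$ has an element of order $4$. These are conditions (b) and (a).

The last sentence of the theorem follows from Lemma \ref{lem:simple}(c).
\end{proof}

\section{Explicit Level Structures}\label{sec:explicit}

We finish by applying the criterion. For $H\subset GL_2(\Z/n)$, the Hill--Lawson spectrum $Tmf(H)$ is $Tmf(X)$ for $Y=\M^0(n)/H$. Counting cusps in order to detect self-duality follows the treatment of $\Gamma_1(n)$ in \cite{Meier}. The eta products below are classical \cite{DKM}; we write $\eta_a$ for $\eta(az)$.

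\begin{cor}
The Anderson dual of $Tmf_0(n)$ is a suspension of $Tmf_0(n)$, either as a module or as a spectrum, exactly in the following cases.
\[ \begin{array}{c|ccccc}
n&1&2&4&6,\ 8,\ 9&14,\ 20,\ 24,\ 32,\ 36\\ \hline
\text{shift}&21&13&9&5&1
\end{array} \]
The Anderson dual of $Tmf(n)$ is a suspension of $Tmf(n)$, in either sense, if and only if $n\mid12$. The shift is then $24/n-3$.
\end{cor}
\begin{proof}
For $\Gamma_0(n)$ we have $A=\Z[1/n]$, and $w$ must be even because $-1\in\Gamma$. By the standard formulas for the index and the number of cusps, $r(n)=d/\nu$ is multiplicative, with
\[ r(\ell^{2a})=\ell^a,\qquad r(\ell^{2a+1})=\ell^a(\ell+1)/2 \]
for $\ell$ prime. The prime powers with $r\leq6$ are as follows.
\[ \begin{array}{c|cccccc}
\ell^a&2&3,\ 4&5,\ 8,\ 9&7,\ 16&25&11,\ 27,\ 32\\ \hline
r&3/2&2&3&4&5&6
\end{array} \]
So $w=12/r(n)$ is an even integer only in the following cases.
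\[ \begin{array}{c|ccccc}
w&12&8&6&4&2\\ \hline
n&1&2&3,\ 4&5,\ 6,\ 8,\ 9&11,\ 14,\ 15,\ 20,\ 24,\ 27,\ 32,\ 36
\end{array} \]
Condition (a) excludes $n=3,11,15,27$ by their weights. It also excludes $n=5$, since $\left(\begin{smallmatrix}2&-1\\5&-2\end{smallmatrix}\right)$ has order $4$. The group $\Gamma_0(9)$ has no element of order $4$, as $x^2+1$ has no root modulo $3$, so $n=9$ satisfies (a); condition (b) is vacuous for it. For even $n$ the group has no element of order $3$, as $x^2+x+1$ has no root modulo $2$, so both conditions are vacuous.

For $n=1,2,4,6,8,9,14,20,24,32,36$, nonzero cusp forms of the required weights are, in order,
\begin{gather*}
\eta_1^{24},\quad \eta_1^8\eta_2^8,\quad \eta_2^{12},\quad \eta_1^2\eta_2^2\eta_3^2\eta_6^2,\quad \eta_2^4\eta_4^4,\quad \eta_3^8,\\
\eta_1\eta_2\eta_7\eta_{14},\quad \eta_2^2\eta_{10}^2,\quad \eta_2\eta_4\eta_6\eta_{12},\quad \eta_4^2\eta_8^2,\quad \eta_6^4.
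\end{gather*}
Lemma \ref{lem:simple} and Theorem \ref{MainThm} now give the first statement.

For $\Gamma(n)$ every orbit of $T$ has length $n$, so $w=12/n$, and $n$ must divide $12$. In that case $\eta_1^{24/n}$ is a cusp form of weight $12/n$ for $\Gamma(n)$, and $A=\Z[1/n,\zeta_n]$ is a principal ideal domain. Conditions (a) and (b) are vacuous for $n\geq2$, and hold for $n=1$.
\end{proof}

\begin{rem}
Condition (b) can go either way. Although $Tmf(2)$ and $Tmf(2)^{hS_3}=Tmf[1/2]$ are self-dual, the intermediate spectrum $Tmf(2)^{hC_3}$ is not: its group has $d=2$ and $\nu=1$, hence $w=6$, and contains elements of order $3$. On the other hand, $Tmf_1(7)^{hC_3}$ is self-dual with shift $3$, even though $3$ is wild. Its group consists of the matrices in $\Gamma_0(7)$ whose diagonal entries are squares modulo $7$. This group does not contain $-1$, it has $d=16$ and $\nu=4$, and it admits the cusp form $\eta_1^3\eta_7^3$.
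\end{rem}

\begin{cor}
The shifts of the self-dual spectra $Tmf(X)$ are exactly
\[ -1,\ 1,\ 3,\ 5,\ 7,\ 9,\ 13,\ 21. \]
Only finitely many congruence subgroups occur as the group $\Gamma$ of a self-dual $Tmf(X)$.
\end{cor}
\begin{proof}
The listed shifts occur for $Tmf_1(n)$ with $n=23,11,7,5,4,3,2,1$ \cite{Meier}. We must exclude $w=7,9,10,11$. By the Kodaira--Spencer isomorphism $\Omega^1\cong\omega^2(-C)$, a component of $X_{\C}$ has canonical degree $(2-w)d/24$. This degree is at least $-2$, with equality only for $\mathbb{P}^1$. Thus $(w-2)d\leq48$, and also $12\mid wd$. This rules out $w=7$ and $w=11$.

If $w=10$, then $d=6$ and the component is $\mathbb{P}^1$, which contradicts $\deg\omega=1/4$. If $w=9$, then $d=4$ and $\nu=3$, so $\Gamma$ contains a conjugate of $T$. As $w$ is odd, $-1\notin\Gamma$, and $\pm\Gamma$ is a normal subgroup of index two. This is impossible, since the conjugates of $T$ generate $SL_2(\Z)$.

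For finiteness, we bound the level of a congruence subgroup $\Gamma$ with $\nu/d\geq1/12$. The number $\nu/d$ is the average, over the cosets, of the reciprocal length of their $T$-orbits. So at least $1/24$ of the cosets lie in orbits of length at most $24$. Put $m=24!$, and let $\hat\Gamma$ be the closure of $\Gamma$ in $SL_2(\hat\Z)$. The set $\Sigma$ of those $\gamma\in SL_2(\hat\Z)$ with $\gamma T^m\gamma^{-1}\in\hat\Gamma$ then has Haar measure at least $1/24$. As $\hat\Gamma$ is closed, for $\gamma\in\Sigma$ it contains $\gamma T^c\gamma^{-1}$ for all $c\in m\hat\Z$.

Fix a prime $\ell$, and take $a\geq1$ minimal with $|\mathbb{P}^1(\Z/\ell^a)|>24$. The first columns of the elements of $\Sigma$ cannot all span the same line modulo $\ell^a$. So there are two such columns $v,v'\in\Z_\ell^2$ with $y=\det(v,v')$ not divisible by $\ell^a$. In the basis $v,v'$ of $\Q_\ell^2$, the group $\hat\Gamma\cap SL_2(\Z_\ell)$ contains all upper and lower elementary matrices $U(s)$, $L(t)$ with $s,t\in my\Z_\ell$.

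If $my$ is a unit, these generate $SL_2(\Z_\ell)$. Otherwise, the identity
\[ U(s)L(t)=L\Bigl(\frac{t}{1+st}\Bigr)\begin{pmatrix}1+st&0\\0&(1+st)^{-1}\end{pmatrix}U\Bigl(\frac{s}{1+st}\Bigr) \]
and the triangular decomposition show that the group they generate contains every matrix of determinant one congruent to $1$ modulo $(my)^2$. Returning to the standard basis, $\hat\Gamma$ contains the principal congruence subgroup of $SL_2(\Z_\ell)$ of level $m^2y^3$. The valuation of this level is bounded independently of $\Gamma$, and is zero for $\ell>24$. Hence the level of $\Gamma$ divides a fixed integer.
\end{proof}

\begin{rem}
Finiteness fails for noncongruence subgroups. The modular curve $X_1(11)$ is an elliptic curve over $\Z[1/11]$, and it has a simple cusp form of weight $2$. After inverting $m$, multiplication by $m$ is a connected \'etale cover of degree $m^2$, along which this form pulls back to a simple cusp form. These covers give self-dual spectra of shift $1$ whose groups have unbounded index.
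\end{rem}

\end{document}
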